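\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exactly Approximable Vectors from Jarn\'ik's Theorem]{Exactly Approximable Vectors from Jarn\'ik's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11J13, 11J83}

\begin{abstract}
We give a short proof of Fregoli's theorem on the Hausdorff dimension of the set of $\psi$-exactly approximable vectors in $\mb R^n$. The only Diophantine result that we quote is Jarn\'ik's classical dimension formula for power functions. Outside a set of smaller dimension, a $\psi$-approximable vector in $\mb R^{n-1}$ has a very sparse sequence of approximations, and an explicit choice of one more coordinate makes all of them exact.
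\end{abstract}

\maketitle

\section{Introduction and Main Result}

Throughout, $\psi:\mb N\to(0,1]$ is non-increasing, $|\cdot|$ is the supremum norm, and $\dim$ stands for Hausdorff dimension. The $\psi$-well-approximable vectors in dimension $n$ form the set
$$W(n,\psi):=\left\{\bs x\in[0,1]^n:\left|\bs x-\frac{\bs p}{q}\right|<\psi(q)\mbox{ for infinitely many }(\bs p,q)\in\mb Z^n\times\mb N\right\}.$$
Write $\psi_\nu(q):=q^{-\nu}$. Jarn\'ik's Theorem \cite{Jar31} states that $\dim W(d,\psi_\nu)=(d+1)/\nu$ for all $d\geq1$ and $\nu>1+1/d$. We say that $1/\psi$ has \emph{order} $\lambda$ at infinity if its upper and lower orders both equal $\lambda$, that is, if $-\log\psi(q)/\log q\to\lambda$. In this case, comparison with power functions gives
\begin{equation}
\label{eq:jarnik}
\dim W(d,\psi)=\frac{d+1}{\lambda}\qquad\mbox{whenever }\lambda>1+\frac1d.
\end{equation}

A vector is $\psi$-\emph{exactly} approximable if it lies in
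$$E(n,\psi):=W(n,\psi)\setminus\bigcup_{0<c<1}W(n,c\psi).$$
Each of the sets removed here has the same dimension as $W(n,\psi)$, so the size of $E(n,\psi)$ cannot be read off from (\ref{eq:jarnik}). For $n=1$ and $q^2\psi(q)\to0$, Bugeaud \cite{Bug03} and Bugeaud and Moreira \cite{BM11} used continued fractions to show that $\dim E(1,\psi)=\dim W(1,\psi)$. Fregoli \cite[Theorem 1.2]{Fre23} carried this equality to higher dimension.

\begin{theorem}[Fregoli]
\label{thm:fregoli}
Let $n\geq3$. If $q^2\psi(q)\to0$ and $1/\psi$ has order $\lambda\geq2$ at infinity, then $\dim E(n,\psi)=\dim W(n,\psi)=(n+1)/\lambda$.
\end{theorem}

Fregoli takes the first coordinate in $E(1,\psi)$, so that exactness is supplied by the theorem of Bugeaud and Moreira. He measures the fibres by means of Gallagher's Theorem \cite{Gal65} and the Mass Transference Principle, and concludes with Marstrand's Slicing Lemma and (\ref{eq:jarnik}). Tan and Zhou \cite{TZ24} treated the case $n=2$. Bandi and de Saxc\'e \cite{BS23} reached all $n$ and all $\psi(q)=o(q^{-1-1/n})$ through the parametric geometry of numbers. Recently, He, Li, and Wang \cite{HLW26} gave an elementary approach, by averaged counting, which extends to matrices and to inhomogeneous approximation. The last two proofs build a Cantor set in $\mb R^n$ which, at every level, has to be kept away from all unwanted rational points.

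In this note we deduce Theorem \ref{thm:fregoli} directly from (\ref{eq:jarnik}). The argument gives the following statement, which contains Theorem \ref{thm:fregoli} because $n/(n-1)<2$ for $n\geq3$.

\begin{theorem}
\label{thm:main}
Let $n\geq2$, and suppose that $1/\psi$ has order $\lambda>n/(n-1)$ at infinity. Then
$$\dim E(n,\psi)=\dim W(n,\psi)=\frac{n+1}{\lambda}.$$
\end{theorem}

We keep Fregoli's idea of slicing, but we produce exactness in the fibre instead of the base. A covering argument shows that, outside a set of smaller dimension, the denominators $q_j$ of \emph{all} the $\psi$-approximations to a point $\bs\alpha\in W(n-1,\psi)$ eventually satisfy $q_{j-1}\leq q_j^{\eps}$. We then choose a last coordinate $y$ at distance just under $\psi(q_j)$ from $q_j^{-1}\mb Z$, for every large $j$. An approximation to $(\bs\alpha,y)$ must lie above an approximation to $\bs\alpha$, and this leaves no unwanted rational points to avoid.

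Besides (\ref{eq:jarnik}), we use only two textbook facts: the Slicing Lemma and the mass distribution principle. We need no earlier result on exact approximation, no continued fractions, and neither Gallagher's Theorem nor mass transference. Theorem \ref{thm:main} itself is covered by \cite{BS23}, whose full range we do not recover; our contribution is the proof. The placement of thin intervals just inside the $\psi$-neighbourhoods of rationals follows \cite{Bug03,BS23,HLW26}, and Lemmas \ref{lem:count} and \ref{lem:cantor} are standard estimates. The step that we have not seen elsewhere is the reduction to sparse base points.

\section{Reduction to Sparse Base Points}
\label{sec:sparse}

In this section and the next, $m:=n-1$ and $1+1/m<\lambda<\infty$. We fix any $\eps>0$ small enough that
\begin{equation}
\label{eq:eps}
\eta:=m(\lambda-\eps-1)-1>0,\qquad(\lambda-\eps)^2>\lambda+\eps,\qquad t:=\frac1{\lambda+2\eps}-\eps>0.
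\end{equation}
Note that $t<1$, and that $\psi(q)\leq q^{-(\lambda-\eps)}$ for all large $q$.

The \emph{denominator} of a point $\bs v\in\mb Q^m$ is the least $q\in\mb N$ with $q\bs v\in\mb Z^m$. We call $\bs v$ an \emph{approximant} of $\bs\alpha$ if $|\bs\alpha-\bs v|<\psi(q)$ for this $q$. Since $\psi$ is non-increasing, every fraction $\bs p/q$ with $|\bs\alpha-\bs p/q|<\psi(q)$, reduced or not, represents an approximant.

A point $\bs\alpha\in W(m,\psi)\setminus\mb Q^m$ therefore has infinitely many approximants, and only finitely many with any given denominator. We list all of them, without repetition, as $\bs v_1,\bs v_2,\dotsc$, with denominators $q_1\leq q_2\leq\dotsb$.

\begin{definition}
A point $\bs\alpha\in W(m,\psi)\setminus\mb Q^m$ is \emph{sparse} if, for all large $j$,
\begin{equation}
\label{eq:sparse}
q_{j-1}\leq q_j^{\eps}\qquad\mbox{and}\qquad|\bs\alpha-\bs v_j|\geq q_j^{-\lambda-\eps}.
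\end{equation}
\end{definition}

\begin{prop}
\label{prop:base}
The set $S$ of sparse points has dimension $n/\lambda$.
\end{prop}

The proof rests on the classical count of close pairs of fractions (compare \cite{DS41,Gal65}; similar congruences are used in \cite{HLW26}).

\begin{lem}
\label{lem:count}
Let $q,r\in\mb N$ and $\delta>0$. The vectors $\bs p\in\mb Z^m$ such that $0<|\bs p/r-\bs a/q|<\delta$ for some $\bs a\in\mb Z^m$ lie in at most $(3qr\delta)^m$ residue classes modulo $r$.
\end{lem}

\begin{proof}
Put $g:=\gcd(q,r)$ and $R:=qr\delta$. The vector $\bs h:=q\bs p-r\bs a$ is a non-zero element of $g\mb Z^m$ with $|\bs h|<R$. There is no such vector if $R\leq g$, and otherwise there are at most $(2R/g+1)^m\leq(3R/g)^m$. For each of them, the congruence $q\bs p\equiv\bs h\pmod r$ has $g^m$ solutions modulo $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
For $r\in\mb N$, let $P_r$ be the set of integer vectors $\bs p\in[-r,2r)^m$ such that $0<|\bs p/r-\bs a/q|<2\psi(q)$ for some integer $q>r^\eps$ and some $\bs a\in\mb Z^m$. By Lemma \ref{lem:count},
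$$\#P_r\leq3^m\sum_{q>r^\eps}\big(6qr\psi(q)\big)^m\ll r^m\sum_{q>r^\eps}q^{-1-\eta}\ll r^{m-\eps\eta},$$
with implied constants independent of $r$. Let $Z$ be the set of points lying in infinitely many of the cubes $\{\bs x:|\bs x-\bs p/r|<\psi(r)\}$ with $r\in\mb N$ and $\bs p\in P_r$. The series $\sum_r\#P_r\cdot\psi(r)^s$ converges for every $s>0$ with $s\lambda>n-\eps\eta$. Covering $Z$ by these cubes, we obtain $\dim Z<n/\lambda$. By (\ref{eq:jarnik}), we also have $\dim W(m,\psi_{\lambda+\eps})<n/\lambda=\dim W(m,\psi)$. It is thus enough to show that every point
$$\bs\alpha\in W(m,\psi)\setminus\big(Z\cup W(m,\psi_{\lambda+\eps})\big)$$
is sparse.

As $\bs\alpha\notin W(m,\psi_{\lambda+\eps})$, we have $\bs\alpha\notin\mb Q^m$, and the second inequality in (\ref{eq:sparse}) holds for large $j$. Moreover,
$$0<|\bs v_j-\bs v_{j-1}|<\psi(q_j)+\psi(q_{j-1})\leq2\psi(q_{j-1}),$$
so $q_j\bs v_j\in P_{q_j}$ whenever $q_{j-1}>q_j^\eps$. Since $\bs\alpha\notin Z$, this happens for only finitely many $j$.
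\end{proof}

\section{Exact Approximation on Fibres}
\label{sec:fibres}

We now show that the fibre of $E(n,\psi)$ above each sparse point is large.

\begin{prop}
\label{prop:fibre}
For every $\bs\alpha\in S$, the set $\{y\in[0,1]:(\bs\alpha,y)\in E(n,\psi)\}$ has dimension at least $t$.
\end{prop}

Fix $\bs\alpha\in S$ and put $\ell_j:=q_j^{-\lambda-2\eps}$. The \emph{intervals of level $j$} are
$$\frac a{q_j}+\big[\psi(q_j)-2\ell_j,\ \psi(q_j)-\ell_j\big],\qquad a\in\mb Z.$$
Let $K$ be the set of $y\in[0,1]$ that lie in an interval of level $j$ for all large $j$. Proposition \ref{prop:fibre} follows at once from the next two lemmas.

\begin{lem}
\label{lem:exact}
If $y\in K$, then $(\bs\alpha,y)\in E(n,\psi)$.
\end{lem}

\begin{proof}
For large $j$, (\ref{eq:sparse}) gives $\psi(q_j)>|\bs\alpha-\bs v_j|\geq q_j^{\eps}\ell_j$. Hence, for large $j$, there is an integer $a_j$ with
\begin{equation}
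\label{eq:y}
0<\left(1-2q_j^{-\eps}\right)\psi(q_j)<y-\frac{a_j}{q_j}<\psi(q_j).
\end{equation}
The points $(\bs v_j,a_j/q_j)$ show that $(\bs\alpha,y)\in W(n,\psi)$.

Suppose that, for some $c<1$ and arbitrarily large $q$, there are $\bs p\in\mb Z^m$ and $b\in\mb Z$ with
$$|\bs\alpha-\bs p/q|<c\psi(q)\qquad\mbox{and}\qquad|y-b/q|<c\psi(q).$$
Then $\bs p/q=\bs v_j$ for some $j$, and so $q_j$ divides $q$. Since $\bs\alpha\notin\mb Q^m$, the index $j$ tends to infinity with $q$. For large $q$, (\ref{eq:sparse}) yields $q_j^{-\lambda-\eps}<\psi(q)\leq q^{-(\lambda-\eps)}$. Therefore $q<q_j^{(\lambda+\eps)/(\lambda-\eps)}$, and
$$\left|b-\frac q{q_j}a_j\right|=q\left|\frac bq-\frac{a_j}{q_j}\right|<2q\psi(q_j)\leq2q_j^{\frac{\lambda+\eps}{\lambda-\eps}-(\lambda-\eps)}.$$
The left-hand side is an integer, and the right-hand side tends to $0$ by (\ref{eq:eps}). So $b/q=a_j/q_j$ once $q$ is large. But then $|y-a_j/q_j|<c\psi(q)\leq c\psi(q_j)$, which contradicts (\ref{eq:y}) for large $j$.
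\end{proof}

The second lemma is an estimate of the kind introduced by Eggleston \cite{Egg52}; see also \cite[Section 4.1]{Fal14}. We include its proof for completeness.

\begin{lem}
\label{lem:cantor}
We have $\dim K\geq t$.
\end{lem}

\begin{proof}
By (\ref{eq:sparse}), there is $J\geq2$ such that
$$q_j\ell_{j-1}\geq q_j^{1-\eps(\lambda+2\eps)}=\ell_j^{-t}\geq4\qquad\mbox{for all }j\geq J.$$
For these $j$, the intervals of level $j$ have length $\ell_j<1/q_j$ and repeat with period $1/q_j$. A closed interval of length $L$ thus contains at least $q_jL-2$ of them and meets at most $q_jL+2$. In particular, $[0,1]$ contains an interval of level $J$, and each interval of level $j-1$ contains at least $q_j\ell_{j-1}/2$ intervals of level $j$.

Give mass $1$ to one interval of level $J$ in $[0,1]$, and repeatedly share the mass of each interval equally among the intervals of the next level that it contains. This defines a probability measure $\mu$ supported in $K$. The largest mass $w_j$ of an interval of level $j$ satisfies
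$$w_j\leq\frac{2w_{j-1}}{q_j\ell_{j-1}}\leq2\ell_j^{t}\qquad(j>J).$$
Given an interval $U$ of length $0<L<\ell_{J+1}$, choose $j\geq J+2$ with $\ell_j\leq L<\ell_{j-1}$. As $0<t<1$,
$$\mu(U)\leq(q_jL+2)w_j\leq\frac{2w_{j-1}}{\ell_{j-1}}L+2w_j\leq4\ell_{j-1}^{t-1}L+4\ell_j^t\leq8L^t.$$
The mass distribution principle \cite[Section 4.1]{Fal14} now gives $\dim K\geq t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By (\ref{eq:jarnik}), we have $\dim E(n,\psi)\leq\dim W(n,\psi)=(n+1)/\lambda$. If $\lambda=\infty$, both dimensions vanish, so assume that $\lambda$ is finite.

We use Marstrand's Slicing Lemma in the following form (see \cite[Corollary 7.12]{Fal14} for the plane and \cite[2.10.25]{Fed69} in general). Let $F\subset\mb R^m\times\mb R$ and $X\subset\mb R^m$ be arbitrary sets, with $X$ non-empty. If $\dim\{y:(\bs\alpha,y)\in F\}\geq t>0$ for all $\bs\alpha\in X$, then $\dim F\geq\dim X+t$.

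Take $F=E(n,\psi)$ and $X=S$. Propositions \ref{prop:base} and \ref{prop:fibre} give
$$\dim E(n,\psi)\geq\frac n\lambda+\frac1{\lambda+2\eps}-\eps.$$
Letting $\eps\to0$ proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:fregoli}. \qed

\end{document}
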